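\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[powers of the essential ideal]{Powers of the essential ideal in group cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
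Let $p$ be any prime. The mod $p$ cohomology classes of a finite $p$--group $G$ that vanish on all proper subgroups form an ideal $\Ess(G)$. M\`ui and Marx conjectured that this ideal has square zero unless $G$ is elementary abelian. In 2003 Green gave a counterexample of order 64, in which the cube is zero, and asked whether higher powers can be nonzero.

We show that for every $p$ and every $r$ there is a nonabelian finite $p$--group with $\Ess(G)^r \neq 0$. So no bound on the nilpotency degree of the essential ideal depends on the prime alone. It follows that there are nonabelian $p$--groups for which equivariant cohomology detects fixed points on all complexes up to any prescribed dimension.

The classes come from the failure of restriction to a central subgroup to be onto. We first build them in a group with too many maximal subgroups, and then use Frobenius twists to move the surplus generators into the Frattini subgroup.
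\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite $p$--group, and write $H^*(G)$ for its cohomology with coefficients in $\F_p$. A class in this ring is \emph{essential} if it restricts to zero on every proper subgroup, and the essential classes form an ideal $\Ess(G)$. When $G$ is elementary abelian, this ideal contains nonnilpotent classes and is completely understood \cite{ag}. For all other $G$ it is nilpotent, by theorems of J.-P.~Serre \cite{serre} and of D.~Quillen and B.~Venkov \cite{qv}. The bound on the nilpotency degree that these theorems give grows with the number of generators of $G$.

For a long time the examples suggested that much more is true. H.~M\`ui \cite{mui} and T.~Marx \cite{marx} conjectured that $\Ess(G)^2=0$ whenever $G$ is not elementary abelian. P.~A.~Minh \cite{minh} proved that every essential class of such a group has zero $p$th power. J.~Pakianathan and E.~Yal\c{c}{\i}n \cite{py} related the conjecture to actions on graphs, and obtained upper bounds on nilpotency degrees from actions without fixed points. A.~Mathew \cite{mathew} later studied bounds of this kind by descent, and noted that lower bounds are harder to find.

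D.~Green \cite{green1} disproved the conjecture: if $G$ is a Sylow 2--subgroup of $SU_3(4)$, then $\Ess(G)^2\neq 0$. His computer calculation also shows that $\Ess(G)^3=0$ for this group, and he asked whether any group has $\Ess(G)^r\neq0$ with $r>2$ \cite[\S1]{green1}. We know of no such group in the literature. It has remained possible that the conjecture holds with the exponent 2 replaced by a number depending only on $p$, as Minh's theorem might suggest.

The goal of this paper is to answer Green's question. At each fixed prime, every value of $r$ occurs.

Our construction has a parallel in N.~Kuhn's study \cite{kuhn} of restriction to a central elementary abelian subgroup $C$. He measures the failure of $H^*(G)\ra H^*(C)$ to be onto by the top degree of $H^*(C)\otimes_{H^*(G)}\F_p$, a number which is additive over direct products. When $C$ contains all elements of order $p$, he finds an essential class in exactly this degree, sharpening a theorem of A.~Adem and D.~Karagueuzian \cite{ak}.

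We too consider restriction to a central subgroup, but relative to an elementary abelian quotient $V$. We take a central subgroup with a top exterior class that lies in the image of restriction over each hyperplane of $V$, but not over $V$ itself. The connecting homomorphism turns it into a class that vanishes over each hyperplane. The failure to extend over $V$ again accumulates over products, and this keeps long products of such classes from vanishing.

The group built in this way has many maximal subgroups besides those coming from $V$, so the classes are not yet essential. The second half of the proof removes these subgroups. We take $V$ to be a large finite field, and identify each unwanted generator with a commutator of widely separated Frobenius twists of the generators of $V$. An argument with torus weights then shows that products of bounded degree survive. Torus weights and Frobenius twists are used in the calculations of J.~Clark \cite{clark} and Green \cite{green1}, and weight arguments of this type go back to \cite{quillen, cpsk}.

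Precise statements follow.

\section{Main Results} \label{main section}

\subsection{Powers of the essential ideal}

\begin{thm} \label{main thm}
Let $p$ be a prime and let $r\geq1$. There is a nonabelian finite $p$--group $G$ having $r$ essential classes, each of degree $p(p-1)(5r+1)+3$, whose product is nonzero. In particular, $\Ess(G)^r\neq0$.
\end{thm}

\subsection{Fixed points}

If an elementary abelian $p$--group acts on a finite dimensional complex, equivariant cohomology decides whether there is a fixed point \cite[III(3.14)]{tomdieck}. Using \cite{py}, Green showed that the same holds for his group of order 64 acting on connected graphs. As he anticipated, higher powers of the essential ideal give such theorems in higher dimensions.

\begin{cor} \label{fixed cor}
Let $G$ be as in Theorem~\ref{main thm}. A $G$--CW complex $X$ of dimension less than $r$ has a fixed point if and only if $H^*(G)\ra H^*_G(X)$ is monic.
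\end{cor}

\subsection{A class attached to a central subgroup} \label{model subsection}

From now on, $p$ and $r$ are fixed, and we put
$$ m=p(p-1), \qquad d=m(5r+1).$$
Let $k$ be a field with $q=p^n$ elements, where $n\geq2$. Unless we say otherwise, cohomology now has coefficients in $k$, the Bockstein $\beta$ is extended $k$--linearly, and $M^{\#}$ is the $k$--dual of $M$. Let $V$ be the additive group of $k$. The homomorphisms $x_i(v)=v^{p^i}$, for $i\in\Z/n$, form a basis of $H^1(V)$.

Choose a subset $J\subseteq\Z/n$ containing $0$. Let $N_1$ be the $kV$--module with basis $e$ and $e_i$, $i\in J$, and with action
$$ v e=e+\sum_{i\in J}x_i(v)e_i, \qquad ve_i=e_i.$$
Let $w$ and $t_i$ be the dual coordinates, and put $z=t_0$ and $Z_1=ke_0$. Define
$$ N=N_1^d, \qquad Z=Z_1^d, \qquad H=N\rtimes V.$$
Then $Z$ is central in $H$. The coordinates on the $a$th factor of $N$ are written $w_a$, $t_{a,i}$, and $z_a=t_{a,0}$.

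The group $H$ acts on $N$ by affine maps, and so on functions on $N$. Let $\Q_a$ be the span of $1$, $w_a$, and the $t_{a,i}$ with $i\neq0$. This is an $H$--module, and
$$\zeta_a(h)=hz_a-z_a$$
is a 1--cocycle with values in $\Q_a$. Let $\Q=\Q_1\cdots\Q_d\simeq\Q_1\otimes\dots\otimes\Q_d$, and define
$$ I=\{c\in\Q^{\#} \ | \ c(1)=0\}, \qquad \Psi=I\rtimes N.$$
Thus $\Psi\rtimes V=I\rtimes H$, and projection to $I$ is a 1--cocycle $c$ on this group. Using the pairing $I\otimes\Q\ra k$, we get a cocycle
$$ A=c\cup\zeta_1\cup\dots\cup\zeta_d$$
of degree $d+1$ on $\Psi\rtimes V$. We use the same name for a cocycle and its class.

Let $G_0=\Psi^r\rtimes V$, and let $A_j$ be the pullback of $A$ along the $j$th projection.

\begin{thm} \label{model thm}
For every $n\geq2$ and every $J$ containing $0$, the product $\prod_{j=1}^r\beta(x_1A_j)$ is nonzero in $H^*(G_0)$.
\end{thm}

It is important below that $d$ does not depend on $n$ or $J$.

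\subsection{Removing the extra maximal subgroups}

\begin{thm} \label{frattini thm}
For suitable $n$ and $J$, there are a finite $p$--group $G$, an epimorphism $G\ra V$, and classes $\tilde A_1,\dots,\tilde A_r\in H^{d+2}(G)$ such that the following hold. \\

\noindent{\bf (a)} The kernel of $G\ra V$ is the Frattini subgroup $\Phi(G)$, and it contains $\Psi^r$. \\

\noindent{\bf (b)} Each $\tilde A_j$ is essential. \\

\noindent{\bf (c)} The product $\prod_{j=1}^r\beta\tilde A_j$ is nonzero.
\end{thm}

Theorem~\ref{main thm} follows. The group $G$ is nonabelian because $\Psi$ is. The classes $\beta\tilde A_j$ are essential and have degree $d+3$. Expand each of them in a basis of $k$ over $\F_p$. The components are essential classes with coefficients in $\F_p$, and some product of components, one for each $j$, is nonzero.

\subsection{Organization of the paper}

Theorem~\ref{model thm} is proved in \S\ref{central section}. In \S\ref{group section} we construct $G$ and prove parts (a) and (b) of Theorem~\ref{frattini thm}. Part (c) is deduced from Theorem~\ref{model thm} in \S\ref{product section}. The proof of Corollary~\ref{fixed cor}, an example, and some remarks are in \S\ref{last section}.

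\section{Restriction to a central subgroup} \label{central section}

We will detect the product in Theorem~\ref{model thm} on a shifted cyclic subgroup of $V$, in the sense of \cite{carlson}.

\subsection{A test module}

We first record a formula for $\beta$. Let $f$ be a $\nu$--cocycle on a group, and let $f_0,\dots,f_{\nu+1}$ be the composites of $f^{1/p}$ with the face maps of the bar construction. Then $\beta f$ is represented by
\begin{equation} \label{bockstein}
\frac1p\Big(\sum_i(-1)^if_i^p-\big(\sum_i(-1)^if_i\big)^p\Big),
\end{equation}
read as an integer polynomial in the $f_i$. Indeed, if $\tilde f$ lifts $f^{1/p}$ to the Witt ring $W_2(k)$, then $\tilde f^p$ lifts $f$, and $(\delta\tilde f)^p=0$.

Let $R=kV$, and let $D_j$, $0\leq j<q$, be the basis of $R$ dual to the functions $v\mapsto v^j$. Then $D_iD_j=\binom{i+j}{i}D_{i+j}$, which is zero if $i+j\geq q$. So $R$ is a truncated polynomial algebra of height $p$ on $D_1,D_p,\dots,D_{p^{n-1}}$, and $D_j$ is a nonzero multiple of the monomial whose exponents are the base $p$ digits of $j$. Put
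$$ u=D_1, \qquad \epsilon=D_{p^{n-1}}, \qquad \kappa=(R/uR)^{\#}, \qquad y=\beta x_1.$$
The augmentation gives a map $k\ra\kappa$.

\begin{lem} \label{test lem}
The map $H^*(V)\ra H^*(V;\kappa)$ kills $x_1$ and kills no power of $y$.
\end{lem}

\begin{proof}
By Shapiro's lemma, this map is restriction to $\Ext^*_{k[u]}(k,k)$, where $u^p=0$. We have $x_1(u)=0$. By (\ref{bockstein}), $y$ is represented by $(v^p+v'^p-(v+v')^p)/p$, whose value on the cycle $[u|u^{p-1}]$ is $-(p-1)!$. So $y$ restricts to a nonzero element of $\Ext^2_{k[u]}(k,k)$, and such an element is not nilpotent.
\end{proof}

\subsection{A tensor nilpotence lemma}

Tensor nilpotence of the following kind is familiar from the theory of support varieties; compare \cite{bcr}. We need an exponent that is independent of $n$ and $J$.

\begin{lem} \label{tensor lem}
The map $\kappa\otimes(N_1^{\#})^{\otimes m}\ra\kappa$ given by evaluation at $e_0^{\otimes m}$ factors through a projective $R$--module.
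\end{lem}

\begin{proof}
Let $\partial_i$ be the derivation of $R$ with $\partial_i(v)=x_i(v)v$ for $v\in V$. Its transpose is multiplication by the function $x_i$. For $0\leq i<n$ and $0\leq j<q$, the function $v^{j+p^i}$ equals $v$ exactly when $j+p^i$ is $1$ or $q$. Thus $\partial_i(u)=\delta_{i,0}+D_{q-p^i}$. The top digit of $q-p^i$ is $p-1$, so
\begin{equation} \label{derivation}
\partial_i(u)\in\delta_{i,0}+\epsilon R.
\end{equation}

For an $R$--module $X$, let $F^jX=u^jX\cap\ker u$. Suppose that $0\leq j\leq p-2$ and $\xi=u^j\xi_0\in F^jX$. For $a\in R$ we have
$$a(\xi_0\otimes e)=a\xi_0\otimes e+\sum_{i\in J}\partial_i(a)\xi_0\otimes e_i$$
in $X\otimes N_1$. Therefore
$$ u^{j+1}(\xi_0\otimes e)=(j+1)\sum_{i\in J}\partial_i(u)\xi\otimes e_i.$$
The right side is killed by $u$, so it lies in $F^{j+1}(X\otimes N_1)$. By (\ref{derivation}),
$$ \xi\otimes e_0\in F^{j+1}(X\otimes N_1)+\epsilon F^j(X\otimes N_1).$$
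The map $\xi\mapsto\xi\otimes e_0$ is $R$--linear and $\epsilon^p=0$. Hence tensoring $p$ times with $e_0$ carries $F^j$ into $F^{j+1}$.

Apply this $p-1$ times, starting from $1\in F^0(R/uR)$. We find that $1\otimes e_0^{\otimes m}=u^{p-1}\eta$ for some $\eta$. So the map $R/uR\ra R/uR\otimes N_1^{\otimes m}$ sending $1$ to $1\otimes e_0^{\otimes m}$ factors through $R/uR\xra{u^{p-1}}R$. The lemma is the dual statement.
\end{proof}

\subsection{The cone of restriction}

We work in the bounded below derived category of $R$--modules. If $V$ acts on a group $P$, the cochain complex $C^*(P)$ is an object of this category, and $H^*(V;C^*(P))=H^*(P\rtimes V)$. The reduced cochains $\tilde C^*(P)$ form a direct summand.

Let $X=\tilde C^*(N_1)[1]$, which has cohomology in degrees $\geq0$. Define
$$\rho:X\ra\tilde C^*(Z_1)[1]\ra k.$$
The first map is restriction. The second is a $k$--linear chain map that takes the coefficient of $z$ in the basis $\{z^{p^j}\}$ of $H^1(Z_1)$; it is equivariant since $V$ acts trivially on $Z_1$. The module $H^0(X)=\Hom(N_1,k)$ is the direct sum of the Frobenius twists of $N_1^{\#}$. The map $H^0(\rho)$ is projection to $N_1^{\#}$ followed by evaluation at $e_0$.

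Let $\C$ be the cone of $\rho^{\otimes d}$, so that there is a triangle
$$ X^{\otimes d}\xra{\rho^{\otimes d}}k\ra\C.$$

\begin{prop} \label{cone prop}
The image of $y^r$ in $H^*(V;\kappa\otimes\C^{\otimes r})$ is nonzero.
\end{prop}

\begin{proof}
Let $Y$ be a complex with cohomology in degrees $\geq-r$, and let $\nu\leq4r$. We first show that $y$ annihilates the image of
\begin{equation} \label{restriction map}
H^\nu(V;\kappa\otimes X^{\otimes d}\otimes Y)\ra H^\nu(V;\kappa\otimes Y).
\end{equation}

Let $\theta=1\otimes\rho^{\otimes m}:\kappa\otimes X^{\otimes m}\ra\kappa$. By Lemma~\ref{tensor lem}, $H^0(\theta)$ factors through a projective module $P$. Since $P$ is also injective, the map $H^0(\kappa\otimes X^{\otimes m})\ra P$ is induced by a morphism $\kappa\otimes X^{\otimes m}\ra P$. Thus $\theta=\theta'+\theta''$, where $\theta'$ factors through $P$ and $\theta''$ is zero on all cohomology modules.

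The map (\ref{restriction map}) is a composite of $5r+1$ maps induced by morphisms $\theta\otimes1$. Expand it using $\theta=\theta'+\theta''$. A term containing $\theta'$ factors through the cohomology of $V$ with coefficients in a complex $P\otimes Y'$. Such a complex is a direct sum of shifted projective modules, so $y$ annihilates the image of this term.

Each $\theta''\otimes1$ is zero on cohomology modules. It therefore raises the filtration associated to the spectral sequence $H^i(V;H^j(-))\Rightarrow H^{i+j}(V;-)$. In total degree $\nu$ only $0\leq i\leq5r$ occur, so the term containing only $\theta''$ is zero. This proves our claim.

We now show by induction on $j\leq r$ that $y^{2r-j}$ has nonzero image in $H^*(V;\kappa\otimes\C^{\otimes j})$. The case $j=0$ is Lemma~\ref{test lem}. For the inductive step take $Y=\C^{\otimes j}$, which has cohomology in degrees $\geq-j$. If $y^{2r-j-1}$ vanished in $H^*(V;\kappa\otimes\C\otimes Y)$, then its image in $H^*(V;\kappa\otimes Y)$ would lie in the image of (\ref{restriction map}). Then $y^{2r-j}$ would vanish there, contrary to the inductive hypothesis.
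\end{proof}

\subsection{Proof of Theorem~\ref{model thm}}

Let $\ev\in\Q^{\#}$ be evaluation at the origin of $N$. It is fixed by $Z\times V$, and $h\ev-\ev\in I$ for all $h\in H$. So the two homomorphisms $H\ra I\rtimes H$ given by
$$ h\mapsto(0,h), \qquad h\mapsto(h\ev-\ev,h)$$
agree on $Z\times V$. They define a homomorphism
$$ H*_{Z\times V}H=D\rtimes V\ra\Psi\rtimes V, \qquad\text{where } D=N*_ZN.$$

Let $\partial$ be the connecting map in the Mayer--Vietoris sequence of this amalgam. Viewed with values in $\Q^{\#}$, the pullback of $c$ is zero on one copy of $H$ and is the coboundary of $\ev$ on the other. So it represents $\pm\partial(\ev)$. On $Z\times V$, the cocycle $\zeta_a$ followed by evaluation at the origin is $-z_a$. Since $\partial$ commutes up to sign with cup products by classes defined on the amalgam, $A$ pulls back to
$$\pm\partial(z_1\cdots z_d).$$

The Mayer--Vietoris sequence comes from a triangle
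$$ C^*(D)\ra C^*(N)\oplus C^*(N)\ra C^*(Z)\xra{\partial}C^*(D)[1].$$
The K\"unneth theorem and the map $\tilde C^*(Z_1)[1]\ra k$ give a map $C^*(Z)[d]\ra k$ which sends $z_1\cdots z_d$ to $\pm1$. Its composite with restriction from $C^*(N)[d]$ factors through $\rho^{\otimes d}$. Completing to a map of triangles, and composing with $C^*(\Psi)\ra C^*(D)$, we obtain a morphism
$$ C^*(\Psi)[d+1]\ra\C$$
that sends $A$, up to sign, to the image of $1$ in $H^0(V;\C)$.

Tensor $r$ copies of this morphism with $k\ra\kappa$. The result is an $H^*(V)$--linear map
$$ H^{*+r(d+1)}(G_0)\ra H^*(V;\kappa\otimes\C^{\otimes r}).$$
It kills all multiples of $x_1$, by Lemma~\ref{test lem}, and it does not kill $y^rA_1\cdots A_r$, by Proposition~\ref{cone prop}. As $\beta(x_1A_j)=yA_j-x_1\beta A_j$, the theorem follows. \qed

\section{A group with few maximal subgroups} \label{group section}

Call a quantity \emph{bounded} if it has an upper bound depending only on $p$ and $r$. The construction below depends on an integer $K\geq30d$. In \S\ref{product section} we will also require $K$ to exceed one further bounded quantity.

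\subsection{Words}

A \emph{word} is a finite multiset $\alpha$ of elements of $\Z/n$. Its \emph{length} is its number of elements, and its \emph{weight} is $\sum_{i\in\alpha}p^i\in\Z/(q-1)$. We write $\alpha+j$ for the translate of $\alpha$ by $j$. Distances in $\Z/n$ are measured around the cycle.

\begin{lem} \label{word lem}
Let $\alpha$ and $\alpha'$ be words of equal weight and of length at most $L$, where $L<n$. \\

\noindent{\bf (a)} Each element of either word is within distance $L$ of an element of the other. \\

\noindent{\bf (b)} Let $E\subseteq\Z/n$. If the elements of $\alpha\cup\alpha'$ inside $E$ are at distance more than $L$ from those outside $E$, then $\alpha\cap E$ and $\alpha'\cap E$ have equal weight.
\end{lem}

\begin{proof}
Replacing $p$ copies of $i$ by one copy of $i+1$ shortens a word and preserves its weight. After fewer than $L$ such steps, all multiplicities are less than $p$. The resulting word is the base $p$ expansion of an integer in $[0,q-1)$, so it is the same for $\alpha$ and $\alpha'$. Each element has moved forward by less than $L$. This proves (a). Under the hypothesis of (b), no position of the resulting word receives elements from both inside and outside $E$, and (b) follows.
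\end{proof}

We now choose $n$ and $J$. Number the factors of $N^r$ by $a=1,\dots,rd$, and put
$$ \Delta=10K,\qquad \pi=\Delta,\qquad \pi'=4\Delta,\qquad \tau_a=4^{a+1}\Delta,\qquad n=3\cdot4^{rd+2}\Delta.$$
Call $\pi$, $\pi'$, and the $\tau_a$ the \emph{marked} elements of $\Z/n$. They are all congruent to $\Delta$ modulo $3\Delta$, and an ordered pair of distinct marked elements is determined by its difference.

Let $J$ consist of the elements within distance $K$ of one of
$$ 0, \qquad \pm(\tau_a-\pi), \qquad \pm(\tau_a-\pi') \qquad (1\leq a\leq rd).$$
Every element of $J$ is within $K$ of a multiple of $3\Delta$. In particular, the marked elements are at distance at least $9K$ from $J$.

\subsection{An ambient group} \label{ambient subsection}

The groups we use come with $k$--valued coordinates, and each coordinate $\xi$ is assigned a word $\alpha$. The function $\xi_i=\xi^{p^i}$ is called a \emph{letter} of \emph{index} $i$, and has the word $\alpha+i$. We say that the group law is \emph{homogeneous} if, for each coordinate $\xi$, the function
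$$\xi(gg')-\xi(g)-\xi(g')$$
is a linear combination of products of letters, where each product involves both $g$ and $g'$ and the union of its words is the word of $\xi$. In that case $T=k^\times$ acts by automorphisms, with $\lambda$ multiplying a coordinate of weight $\omega$ by $\lambda^\omega$.

The coordinates on $G_0$ are the identity map $x=x_0$ of $V$, the $w_a$, the $t_{a,i}$, and the values $c(\mathfrak m)$ on the monomials $\mathfrak m\neq1$ of $\Q$, for each of the $r$ copies of $I$. We assign words by
$$ x:\{0\},\qquad w_a:\{\tau_a,\pi\},\qquad t_{a,i}:\{\tau_a,\pi,i\}.$$
The word of $c(\mathfrak m)$ is the union of the words of the factors of $\mathfrak m$, with one $\pi$ replaced by $\pi'$. On functions, $v\in V$ sends $t_{a,i}$ to $t_{a,i}-x_i(v)w_a$ and fixes $w_a$, while an element of $N$ subtracts its own coordinates from $t_{a,i}$ and $w_a$. It follows that the group law of $G_0$ is homogeneous. Note that no $\tau_a$ occurs twice in any word.

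Let $S=k[s_i \ | \ i\notin J]$, with $V$ acting by $vs_i=s_i-x_i(v)$. Write $S_{\leq j}$ for the polynomials of degree at most $j$. Extending scalars gives a group
$$\Psi(S)=(I\otimes S)\rtimes(N\otimes S),$$
whose coordinates take values in $S$, and on which $V$ acts diagonally.

Let $U\leq\Psi(S)^r$ consist of the elements whose coordinates $\xi$ are all linear combinations of monomials $s_\pi^js_{\pi'}^{j'}$, with $j$ and $j'$ at most the multiplicities of $\pi$ and $\pi'$ in the word of $\xi$. By homogeneity, $U$ is a $V$--stable subgroup. We take the coefficients of these monomials as coordinates on $U$. The word of a coefficient is the word of $\xi$ with $j$ copies of $\pi$ and $j'$ copies of $\pi'$ deleted. The constants form a subgroup $\Psi^r\leq U$, and setting the $s_i$ to zero is a retraction $U\ra\Psi^r$. Let $U_+$ be its kernel.

Let $M=(S_{\leq2d})^{\#}$. The coordinates of $b\in M$ are its values $b(s_{i_1}\cdots s_{i_j})$, and this coordinate has the word $\{1,i_1,\dots,i_j\}$. Finally, put
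$$\hat G=(U\times M)\rtimes V.$$
This is a finite $p$--group containing $G_0$. Its group law is homogeneous, and the words of its coordinates have lengths between $1$ and $3d$.

The coordinates with words of length one are $x$, $b(1)$, the coefficient of $s_\pi$ in $w_a$, and the coefficient of $s_{\pi'}$ in $c(w_a)$. Their words are $\{0\}$, $\{1\}$, $\{\tau_a\}$, and $\{\tau_a\}$, and they are homomorphisms. Every other word contains two elements at distance at least $K$.

\begin{lem} \label{weight lem}
{\bf (a)} Let $\alpha$ be the word of a coordinate of $\Psi^r$, and $\alpha'$ that of a coordinate of $U$. If $\alpha+j$ and $\alpha'$ have equal weight, then $j=0$, and each marked element occurs equally often in $\alpha$ and $\alpha'$. \\

\noindent{\bf (b)} No translate of $\{\tau_a,\pi\}$ or $\{\tau_a,\pi'\}$ has the weight of a coordinate of $M$.
\end{lem}

\begin{proof}
We use Lemma~\ref{word lem} with $L=3d\leq K/10$.

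(a) Every element of $\alpha$ or $\alpha'$ is marked or lies in $J$, and both words contain marked elements. Matching a marked element of $\alpha$ shows that, modulo $3\Delta$, $j$ is within $2K$ of $0$ or $-\Delta$. Matching a marked element of $\alpha'$ shows that it is within $2K$ of $0$ or $\Delta$. So $j$ is within $2K$ of a multiple of $3\Delta$, and the translates of the marked elements of $\alpha$ lie within $L$ of marked elements of $\alpha'$.

Now $\alpha$ contains some $\tau_a$ and one of $\pi,\pi'$. The matching pair in $\alpha'$ has the same difference, since both differences are multiples of $\Delta$. So it is the same pair, and $j$ is within $L$ of $0$.

Apply Lemma~\ref{word lem}(b) to the interval of radius $2L$ about a marked element. If this element occurs $l$ times in $\alpha$ and $l'$ times in $\alpha'$, we get $lp^j\equiv l'$ modulo $q-1$. For $\tau_a$ we have $l=1$ and $l'\leq1$, so $j=0$. Then $l=l'$ for every marked element.

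(b) Suppose that a translate of $\{\tau_a,\pi\}$ has the weight of a word $\alpha'$ of $M$. One element of the translate is within $L$ of $1\in\alpha'$, and the other is within $L$ of some $i\in\alpha'$. Then $i$ is within $2L+1$ of $\pm(\tau_a-\pi)$. So $i\in J$ and $i\neq1$, which is impossible for a word of $M$. The same argument applies to $\pi'$.
\end{proof}

\subsection{The group $G$ and the proof of Theorem~\ref{frattini thm}(a)}

Let $G_1\leq\hat G$ be the subgroup on which every coordinate with a word $\{i\}$ of length one is equal to $x_i$. It is $T$--stable and maps onto $V$. We define $G$ to be a minimal $T$--stable subgroup of $G_1$ that maps onto $V$.

By Maschke's theorem, the kernel of $G/\Phi(G)\ra V$ has a $T$--stable complement. Its preimage is all of $G$, by minimality. Hence $G/\Phi(G)=V$. It remains to show that $\Psi^r\leq G$.

Filtering by the length of words shows that the $T$--composition factors of $\Psi^r$, $U_+$, and $M$ are those of their coordinate lines. After extension of scalars from $\F_p$ to $k$, a line of weight $\omega$ splits into the characters $p^j\omega$, $j\in\Z/n$. In a word of $\Psi^r$, the number of $\tau$'s equals the total number of $\pi$'s and $\pi'$'s. In a word of $U_+$ it is larger. So Lemma~\ref{weight lem} has the following consequences.
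\begin{itemize}
\item[(i)] $\Psi^r$ and $U_+$ have no $T$--composition factor in common.
\item[(ii)] The $2rd$ lines with coordinates $w_a$ and $c(w_a)$ are simple, pairwise nonisomorphic $\F_pT$--modules, and none of them occurs in $M$.
\end{itemize}

Let $\bar\Psi$ be the product of the lines in (ii). We note that $\bar\Psi$ is the module of $V$--coinvariants of $\Psi^r/\Phi(\Psi^r)$. Indeed, for one factor $\Psi$ these coinvariants are $N_V\oplus I_H$. The $x_i$ are linearly independent, so $N_V$ has the coordinates $w_a$. The space $I_H$ is dual to $(\Q/k)^H$. An element of $\Q/k$ fixed by $N$ has degree one, and if it is also fixed by $V$ then it is a combination of the $w_a$.

Let $G'=G\cap U$, and let $\Psi'$ be the image of $G'$ under the retraction $U\ra\Psi^r$. We proceed in three steps.

\smallskip
\noindent{\bf Step 1.} \emph{$\Psi'$ maps onto $\bar\Psi$.} Let $\xi$ be the constant term of $w_a$. On $G_1$ we have
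$$\xi(gg')=\xi(g)+\xi(g')-x_\pi(g)x_{\tau_a}(g').$$
So the commutator of two elements of $G$ lying over $v,v'\in V$ has
$$\xi=\pm\big(x_\pi(v)x_{\tau_a}(v')-x_\pi(v')x_{\tau_a}(v)\big),$$
which is not identically zero. Thus $\xi$ is a nonzero $T$--equivariant homomorphism on $G\cap(U\times M)$. By (ii) it does not factor through a subgroup of $M$, so it is nonzero on $G'$. The same holds for the constant term of $c(w_a)$, with $\pi'$ in place of $\pi$. Step 1 now follows from (ii).

\smallskip
\noindent{\bf Step 2.} \emph{$\Psi'\leq G'$.} Choose a series $U_+=U_0>U_1>\dots$ of $T$--stable normal subgroups of $U$, ending in $1$, whose factors are simple $T$--modules centralized by $U$. We have $\Psi'\leq G'U_0$. Suppose that $\Psi'\leq G'U_i$. In $U/U_{i+1}$, the image of $G'$ meets $\Psi'\times U_i/U_{i+1}$ in a $T$--stable subgroup that projects onto $\Psi'$. This subgroup is either the whole product or the graph of a $T$--equivariant homomorphism $\Psi'\ra U_i/U_{i+1}$. Such a homomorphism is trivial by (i). In both cases $\Psi'\leq G'U_{i+1}$, and Step 2 follows by induction.

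\smallskip
\noindent{\bf Step 3.} \emph{$\Psi'=\Psi^r$.} Let $\psi\in\Psi'$, and let $g\in G$ lie over $v\in V$. By Step 2, $g\psi g^{-1}\in G'$. Its image in $\Psi^r$ is a $\Psi^r$--conjugate of $v\cdot\psi$. So the image of $\Psi'$ in $\Psi^r/\Phi(\Psi^r)$ is a $V$--submodule. By Step 1 it maps onto the coinvariants, so it is everything by Nakayama's lemma. Hence $\Psi'=\Psi^r$. \qed

\subsection{The essential classes and the proof of Theorem~\ref{frattini thm}(b)}

Fix $j$, and let $a$ run over the indices belonging to the $j$th copy of $\Psi$. Through the projection $\hat G\ra\Psi(S)\rtimes V$ to this copy, $\hat G$ acts on $I\otimes S$ and on each $\Q_a\otimes S$. The coordinates in $N\otimes S$ of an element of $\hat G$ have degree at most one. So we have $\hat G$--submodules
$$ I^+=\{c\in I\otimes S \ | \ \deg c(\mathfrak m)\leq\deg\mathfrak m \text{ for all monomials } \mathfrak m\}$$
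and
$$ \Q_a^+=S_{\leq2}\cdot1+S_{\leq1}w_a+\sum_{i\in J,\, i\neq0}S_{\leq1}t_{a,i}.$$
Multiplication and evaluation give an equivariant pairing
$$I^+\otimes\bigotimes_a\Q_a^+\ra S_{\leq2d}.$$

The formulae of \S\ref{model subsection} define 1--cocycles $c$ and $\zeta_a$ on $\hat G$ with values in $I^+$ and $\Q_a^+$. Their cup product is a cocycle $\hat A_j$ with values in $S_{\leq2d}$. On $G_0$ it takes constant values and equals $A_j$. Projection to $M$ is a 1--cocycle $b$ on $\hat G$, and we define
$$\tilde A_j=b\cup\hat A_j,$$
a $k$--valued cocycle of degree $d+2$.

By part (a), each maximal subgroup of $G$ is the kernel $G_\lambda$ of
$$\operatorname{Tr}_{k/\F_p}(\lambda x)=\sum_{i\in\Z/n}\lambda^{p^i}x_i$$
for some $\lambda\in k^\times$. Consider
$$\phi_a=\sum_{i\in J}\lambda^{p^i}t_{a,i}+\sum_{i\notin J}\lambda^{p^i}s_iw_a.$$
For $v\in V$ we have $v\phi_a=\phi_a-\operatorname{Tr}(\lambda v)w_a$. An element of $N\otimes S_{\leq1}$ changes $\phi_a$ by an element of $S_{\leq2}\cdot1$. Hence $g\phi_a-\phi_a\in S_{\leq2}\cdot1$ for all $g\in G_\lambda$.

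Since $\phi_a-\lambda z_a\in\Q_a^+$, the restriction of $\zeta_a$ to $G_\lambda$ is cohomologous to a cocycle with values in $S_{\leq2}\cdot1$. This holds for every $a$, and the elements of $I^+$ vanish on $S\cdot1$. Therefore $\hat A_j$, and with it $\tilde A_j$, restricts to zero in the cohomology of $G_\lambda$. \qed

\section{The product is nonzero} \label{product section}

The subgroup $G_0$ of $\hat G$ is not contained in $G$. However, there is a function $G_0\ra G$ that behaves like a homomorphism on cochains of bounded degree and a suitable weight. To use it, we need to bound the cochain that would make our product a coboundary.

\subsection{Cochains of bounded length}

A \emph{polynomial} on $\hat G^\nu$ is a linear combination of products of letters of the $\nu$ arguments. The \emph{length} of a product is the sum of the lengths of the words of its factors. A polynomial has length at most $L$ if all its terms do.

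\begin{lem} \label{length lem}
Let $\sigma$ be a $\nu$--cocycle on $\hat G$ given by a polynomial of length at most $L$, where $L\geq3dp\nu$. If the restriction of $\sigma$ to $G$ is a coboundary, then it is the coboundary of the restriction of a polynomial of length at most $L$.
\end{lem}

\begin{proof}
Let $G_{(i)}$ be the set of $g\in G$ at which all coordinates of length less than $i$ vanish. Let $G$ act on polynomials by translation. By homogeneity, $g\in G_{(i)}$ if and only if $g-1$ lowers length by at least $i$. Thus the $G_{(i)}$ are subgroups with
$$[G_{(i)},G_{(j)}]\leq G_{(i+j)}, \qquad G_{(i)}^p\leq G_{(pi)}.$$
So $\g=k\otimes_{\F_p}\bigoplus_iG_{(i)}/G_{(i+1)}$ is a graded restricted Lie algebra, concentrated in degrees $1$ to $3d$.

Let $E_j\subseteq kG$ be spanned by the products $(g_1-1)\cdots(g_l-1)$ with $g_h\in G_{(i_h)}$ and $\sum i_h\geq j$. As in \cite{lazard}, the restricted enveloping algebra $u(\g)$ maps onto $\gr kG$ as a Hopf algebra. Both have dimension $|G|$, so this is an isomorphism.

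Polynomials of length at most $j$ vanish on $E_{j+1}$. Conversely, we claim that every function on $G$ vanishing on $E_{j+1}$ is the restriction of such a polynomial. The coordinates of length $i$ embed $G_{(i)}/G_{(i+1)}$ additively in a power of $k$, so the letters of length $i$ span $\Hom(G_{(i)}/G_{(i+1)},k)$. The letters therefore span $\g^{\#}$, the space of indecomposables of $u(\g)^{\#}$, and so generate this algebra. The claim follows by induction on $j$.

Consequently, filtering the cochain complex of $G$ by length gives the cobar complex of $u(\g)$ as the associated graded complex. By the May spectral sequence \cite{may}, $\Ext^l_{u(\g)}(k,k)$ is a graded subquotient of $\Ext^l$ over the truncated polynomial algebra of height $p$ on $\g$. It therefore vanishes in internal degrees above $3dpl$. So the quotient of the cochain complex by the cochains of length at most $L$ has no cohomology in degree $\nu-1$, and the lemma follows.
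\end{proof}

\subsection{An approximate homomorphism}

Call a product of letters on $G_0^\nu$ \emph{spread} if two of its letters have indices at distance at least $K$. For functions on $G_0^\nu$, write $f\equiv f'$ if $f-f'$ is a linear combination of spread products, each with a bounded number of letters.

This relation is preserved by taking $p$th powers and $p$th roots, and by multiplying by a polynomial of bounded degree in the letters. It is also preserved by composing with face maps. To see this, note that if $\xi_i$ is a letter on $G_0$, then each term of $\xi_i(gg')$ contains a letter of index $i$. We will use these properties a bounded number of times. For functions with values in $\hat G$, congruence is taken coordinatewise.

Choose $\gamma(1)\in G$ over $1\in V$. Put $\gamma(\lambda)=\lambda\cdot\gamma(1)$ for $\lambda\in T$, and let $\gamma(0)$ be the identity. By Theorem~\ref{frattini thm}(a), we can define a function
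$$\iota:G_0\ra G,\qquad\iota(\psi,v)=\psi\,\gamma(v).$$
A coordinate of $\gamma(v)$ with word $\alpha$ is a constant multiple of $\prod_{i\in\alpha}x_i(v)$. So the coordinates of $\iota$ are polynomials of bounded degree in the letters of $G_0$.

\begin{lem} \label{approx lem}
{\bf (a)} $\iota(g)\iota(g')\equiv\iota(gg')$. \\

\noindent{\bf (b)} $\iota^*\tilde A_j\equiv x_1\cup A_j$.
\end{lem}

\begin{proof}
Define $\iota_0(\psi,v)\in\hat G$ by its coordinates. The constant terms in $U$ are the coordinates of $\psi$, a coordinate with a word $\{i\}$ of length one is $x_i(v)$, and all other coordinates are zero.

Every word of length more than one contains two elements at distance at least $K$. As $\gamma(v)\in G_1$, this gives $\gamma(v)\equiv\iota_0(1,v)$. In the product $\psi\,\iota_0(1,v)$, each nonlinear term contains a coordinate of $\psi$, which has index $0$, and some $x_{\tau_a}(v)$. Hence $\iota\equiv\iota_0$, and it suffices to prove both statements for $\iota_0$.

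(a) Consider the nonlinear terms in the coordinates of $\iota_0(g)\iota_0(g')$. In a coordinate of $M$, a nonzero term contains $x_1(g')$ and some $x_i(g)$ with $i\notin J$, so it is spread.

In a coordinate of $U$, the terms involving no coefficient of a nonconstant monomial make up the group law of $G_0$. Any other nonzero term contains some $x_{\tau_a}$ and at least one more letter. This second letter has its index in $J\cup\{\pi,\pi'\}$, or is $x_{\tau_{a'}}$ with $a'\neq a$, since no word contains $\tau_a$ twice. So the term is spread. The linear terms agree with those of $\iota_0(gg')$.

(b) The value of $\tilde A_j$ at $(\iota_0g_0,\dots,\iota_0g_{d+1})$ is $x_1(g_0)$ times the constant term of
$$\iota_0g_0\cdot\hat A_j(\iota_0g_1,\dots,\iota_0g_{d+1}).$$
In the arguments, each coefficient of a nonconstant monomial is zero or some $x_{\tau_a}$, and the product of $x_{\tau_a}$ with $x_1(g_0)$ is spread. So, up to congruence, we may set these coefficients equal to zero. Then $\hat A_j$ becomes the constant $A_j(g_1,\dots,g_{d+1})$.
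\end{proof}

\subsection{Proof of Theorem~\ref{frattini thm}(c)}

Use (\ref{bockstein}) and the usual formula for cup products to define cocycles
$$\sigma=\prod_{j=1}^r\beta\tilde A_j \ \text{ on } \hat G, \qquad \sigma_0=\prod_{j=1}^r\beta(x_1\cup A_j) \ \text{ on } G_0.$$
The cocycle $\sigma$ is a polynomial of bounded length, as it is built in a bounded number of steps from the actions described in \S\ref{ambient subsection}. Lemma~\ref{approx lem} shows that $\iota^*\sigma\equiv\sigma_0$.

Suppose that $\sigma$ is a coboundary on $G$. By Lemma~\ref{length lem}, $\sigma=\delta f$ on $G$ for a polynomial $f$ of bounded length. Since $\iota$ takes values in $G$, Lemma~\ref{approx lem}(a) gives
\begin{equation} \label{final congruence}
\sigma_0\equiv\iota^*\sigma=\iota^*(\delta f)\equiv\delta(\iota^*f).
\end{equation}

We remove the error terms with a second torus action. Let $(\lambda,\mu)\in T\times T$ act on $G_0$ by multiplying $x$ by $\lambda$, each $w_a$ by $\mu$, each $t_{a,i}$ by $\lambda^{p^i}\mu$, and $c(\mathfrak m)$ by the product of the scalars attached to the factors of $\mathfrak m$. This is an action by automorphisms. Each $z_a$ is multiplied by $\lambda\mu$ and the pairing $I\otimes\Q\ra k$ is invariant, so the cocycle $A_j$ is an eigenvector with character $(\lambda\mu)^d$. Thus $\sigma_0$ is an eigenvector with character
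$$\chi(\lambda,\mu)=\lambda^{r(d+p)}\mu^{rd}.$$

A product of a bounded number of letters is also an eigenvector. The exponents of $\lambda$ and $\mu$ in its character are the weights of two words of bounded length. A letter $x_i$ contributes $i$ to the first word, and any other letter of index $i$ contributes $i$ to the second.

The exponents in $\chi$ are the weights of words of bounded length consisting of zeros. So if the product has character $\chi$, then Lemma~\ref{word lem}(a) shows that the indices of all its letters are within a bounded distance of $0$. We take $K$ to be more than twice this bound. Then none of the spread products occurring in (\ref{final congruence}) has character $\chi$.

The order of $T\times T$ is prime to $p$, and projection to the $\chi$--eigenspace commutes with $\delta$. Applying this projection to (\ref{final congruence}) shows that $\sigma_0$ is a coboundary on $G_0$. This contradicts Theorem~\ref{model thm}. \qed

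\section{Consequences and examples} \label{last section}

\begin{proof}[Proof of Corollary~\ref{fixed cor}]
A fixed point splits the map $H^*(G)\ra H^*_G(X)$. For the converse we use the skeletal filtration, as in \cite{py}. Suppose that $X$ has no fixed point. Then $H^*_G(X^j,X^{j-1})$ is a product of shifted cohomology rings of proper subgroups, so $\Ess(G)$ annihilates it. By induction on $j$, the ideal $\Ess(G)^{j+1}$ maps to zero in $H^*_G(X^j)$. As $X=X^{r-1}$, the kernel of $H^*(G)\ra H^*_G(X)$ contains $\Ess(G)^r\neq0$.
\end{proof}

\begin{ex}
The first case of Green's question is $p=2$ and $r=3$. Here $d=32$, and we obtain a 2--group with three essential classes of degree 35 whose product is nonzero. By Minh's theorem \cite{minh}, each of them has square zero.
\end{ex}

\begin{rem}
The number of generators has to grow with $r$. Let $P$ be a $p$--group with $l$ generators that is not elementary abelian. By \cite{qv}, $\Ess(P)^2$ lies in the ideal generated by $\beta\xi$ for every nonzero $\xi\in H^1(P;\F_p)$. By \cite{serre}, the product of the classes $\beta\xi$, with one $\xi$ taken from each line, is zero. So $\Ess(P)^r\neq0$ forces $r<2(p^l-1)/(p-1)$.
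\end{rem}

\begin{rem}
Our groups are very large, and we have not tried to make them smaller. We do not decide whether the Sylow 2--subgroups of $SU_3(2^l)$, which Green proposed as candidates, have essential ideals of unbounded nilpotency degree. Nor do we know whether Theorem~\ref{main thm} holds within the class of groups whose elements of order $p$ are all central.
\end{rem}

\end{document}
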